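\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cHom}{\mathcal{H}om}
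\newcommand{\lSh}{\mathbf{Sh}^{\diamondsuit}}
\newcommand{\wSh}{\mathbf{Sh}^{w}}
\newcommand{\Ls}{{\Lambda_\Sigma}}
\DeclareMathOperator{\Coh}{\mathbf{coh}}
\DeclareMathOperator{\QCoh}{\mathbf{Qcoh}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\st}{star}

\title{Arbitrary Localizations in the\\ Coherent-Constructible Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the localizations of the derived category of a toric variety which are mirror to stop removals, when the mirror torus may be embedded in a larger manifold with a B-field. They are exactly the quotients by one object. In particular, restriction to any open subset, toric or not, is mirror to a stop removal.
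\end{abstract}

\section{Introduction}

Homological mirror symmetry (\cite{Kon}) compares coherent sheaves on a variety with a Fukaya-type category of its mirror, and natural operations on the two sides should correspond. A basic operation on the coherent side is restriction to an open subset. For a closed subset $Z$ of a variety $X$ it is a localization:
\begin{equation}\label{eq:loc}
\Coh(X\setminus Z)\simeq \Coh X/\Coh_Z X.
\end{equation}
Seidel (\cite{Sei}) studied this quotient for divisors, with a view to its mirror. On the symplectic side, quotients arise by removing a part of a stop (\cite{Syl, GPS1}).

For toric varieties the comparison can be made with sheaves. Let $M$ be a lattice of rank $n\ge1$, let $p\colon M_\bR\to T^n:=M_\bR/M$ be the projection, and let $\Sigma$ be a fan in the dual space of $M_\bR$. Following \cite{FLTZ}, set
\[
\Ls:=\bigcup_{\sigma\in\Sigma}p(\sigma^\perp)\times(-\sigma)\subset T^*T^n.
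\]
The coherent-constructible correspondence (CCC), proved for all fans by Kuwagaki (\cite{Kuw}), is an equivalence $\kappa_\Sigma\colon\Coh X_\Sigma\simeq\wSh_\Ls(T^n)$ with Nadler's category of wrapped constructible sheaves (\cite{Nad}).

Assuming the CCC, Ike and Kuwagaki (\cite{IK}) proved that if $\Sigma$ is smooth and $Z$ is a toric divisor, then \eqref{eq:loc} is mirror to the removal of a part of $\Ls$, the kernel being generated by microlocal skyscraper sheaves. The assumption was removed in \cite{Kuw}, and the description of the kernel holds for any pair of conic Lagrangians (\cite{Nad, GPS2}). So the case of toric open subsets is understood; see \cite[Theorem~3.9]{Hla} for a recent formulation. Mirrors are also known for special non-toric open subsets, such as pairs of pants and varieties of cluster type (e.g., \cite{NadLG, GL, Hla}). We do not know of a result of this kind for general $Z$. Indeed $\Ls$ has only finitely many pieces to remove, so we must allow other presentations of the same category.

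\begin{definition}\label{def:main}
An \emph{extension} of $\Ls$ consists of a real analytic manifold $Y$, an embedding $\iota\colon T^n\to Y$, a B-field $\beta$ on $Y$ trivialized near $\iota(T^n)$, and a closed conic subanalytic Lagrangian $\Lambda\subset T^*Y$, such that restriction of sheaves is an equivalence
\[
\iota^{-1}\colon\lSh_\Lambda(Y,\beta)\xrightarrow{\ \simeq\ }\lSh_\Ls(T^n).
\]
Let $\Lambda'\subset\Lambda$ be another such Lagrangian, with $\Lambda\setminus\Lambda'$ lying over a compact subset of $Y$. Let $\cB(\Lambda,\Lambda')\subset\Coh X_\Sigma$ be the subcategory split-generated by the objects corresponding to the microlocal skyscrapers at smooth points of $\Lambda\setminus\Lambda'$. We call the subcategories of this form \emph{microlocal}.
\end{definition}

The theorem of \cite{IK} concerns the case $Y=T^n$. Our main theorem is a complete classification.

\begin{theorem}\label{thm:intro}
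Let $\Sigma$ be any fan and $\cB\subset\Coh X_\Sigma$ a thick subcategory.
\begin{enumerate}
\item $\cB$ is microlocal if and only if it is split-generated by one object. In this case one can take $Y$ to be an open subset of a Euclidean space, and $\Lambda\setminus\Lambda'$ to be the cone over one open Legendrian disk.
\item Suppose that $\Sigma$ is smooth. Then $\cB$ is microlocal without a B-field if and only if it is split-generated by one object defined over $\bQ$. In this case one can take $Y$ to be a Euclidean space.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:open}
For any fan $\Sigma$ and any closed subset $Z\subset X_\Sigma$, there are an extension of $\Ls$ and $\Lambda'\subset\Lambda$ with $\cB(\Lambda,\Lambda')=\Coh_ZX_\Sigma$. They give a commutative diagram
\[
\xymatrix@C=40pt{
\Coh X_\Sigma\ar[r]^-{\simeq}\ar[d]&\wSh_\Lambda(Y,\beta)\ar[d]\\
\Coh(X_\Sigma\setminus Z)\ar[r]^-{\simeq}&\wSh_{\Lambda'}(Y,\beta)
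}
\]
whose vertical arrows are restriction and stop removal. For smooth $\Sigma$, the B-field can be omitted if and only if $Z$ is defined over $\bQ$.
\end{corollary}

Changing the manifold cannot be avoided, but for open subsets four extra dimensions are enough.

\begin{theorem}\label{thm:dim}
Let $\Sigma$ be smooth and $Z\subset X_\Sigma$ closed.
\begin{enumerate}
\item If $\Coh_ZX_\Sigma=\cB(\Lambda,\Lambda')$ for an extension such that $H^1(Y;\bC^\times)\to H^1(T^n;\bC^\times)$ is surjective, then $Z$ is torus invariant. This applies if $\dim Y=n$ or $Y=T^n\times\bR^k$.
\item If $X_\Sigma$ is quasi-projective, then in Corollary~\ref{cor:open} one can take $Y$ to be a principal $T^n$-bundle over an open subset of $\bR^4$.
\end{enumerate}
\end{theorem}

In (ii), the exponents in the equations of $Z$ determine the bundle and the Lagrangians, and the coefficients enter only through the B-field. Thus for non-toric $Z$ in a smooth quasi-projective $X_\Sigma$, the least possible $\dim Y$ lies between $n+1$ and $n+4$. We do not determine it. For a general $\cB$, our $Y$ has dimension depending on $\cB$, and our Lagrangians are not canonical.

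The proofs rest on the observation that a semiorthogonal decomposition defined by microsupport conditions gives a Lagrangian over $P\times\bR$, on which a sheaf is determined by its initial slice. We apply this to open-closed decompositions and to Tamarkin's projector (\cite{Tam, GS}), and concatenate the results so that the final slice computes $\hom(E,-)$ for a given object $E$. Representing a complex by the cohomology of a domain is an idea of Abouzaid--Seidel (\cite{AS}). Lazarev--Sylvan (\cite{LS}; see also \cite{LST}) used it to realize localizations at primes by Weinstein subdomains, and posed the problem of classifying the categories of subdomains. Proposition~\ref{prop:domain} is a parametrized rational version of this idea; compare the relation between sheaves and generating functions in \cite{CS}. The planar sheaf in Appendix~\ref{sec:app} is an alternating sheaf in the sense of \cite{STWZ}, and the computation there is related to \cite{TWZ}.

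Section~\ref{sec:pre} collects the results that we quote. Section~\ref{sec:main} proves Theorem~\ref{thm:intro}, Corollary~\ref{cor:open} and Theorem~\ref{thm:dim}(i). Appendix~\ref{sec:app} proves Theorem~\ref{thm:dim}(ii).

\section*{Notation}
Categories are dg, functors are derived, and $\hom$ is the complex of morphisms. Coefficients are in $\bC$ unless $\bQ$ is indicated. We write $\Fib:=\Cone[-1]$, and $\cB^\perp$ for the right orthogonal of $\cB$. Manifolds are real analytic, and $0_P\subset T^*P$ is the zero section. A \emph{Lagrangian} is a closed conic subanalytic isotropic subset of $T^*P$; components of smaller dimension have no effect on the categories below. Its \emph{support} is its image in $P$. A \emph{box} $\square\subset\bR^a$ is a product of $a$ compact intervals of positive length. A function is \emph{tame} if it is subanalytic and of class $C^2$.

\section{Preliminaries}\label{sec:pre}

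\subsection{Microlocal theory of sheaves}

For a Lagrangian $A\subset T^*P$, let $\lSh_A(P)$ be the category of unbounded complexes of sheaves with microsupport in $A$. Our sign convention is that of \cite{KS}: at the origin, $\bC_{[0,\infty)}$ has the covectors $\tau\geq0$, while $\bC_{(0,\infty)}$ and $\bC_{(-\infty,0]}$ have $\tau\le0$.

We use the estimates of \cite[\S5.4]{KS} for exterior products, pull-backs by submersions, proper direct images and non-characteristic tensor products. The corresponding operations on conic sets preserve Lagrangians (\cite[\S8.3]{KS}). For closed embeddings the direct image estimate is an equality. We also use the following facts; see \cite{RS} for the passage to unbounded complexes.
\begin{itemize}
\item If $I$ is an open interval and $\MS(G)\subset T^*P\times0_I$, then $G\simeq F\boxtimes\bC_I$ for a sheaf $F$ on $P$.
\item $\MS(\cHom(F,G))\subset\MS(G)\mathbin{\widehat+}(-\MS(F))$ (\cite[Corollary~6.4.5]{KS}). In local coordinates, covectors on the right are limits of differences $\eta_k-\xi_k$ with $\eta_k\in\MS(G)$ and $\xi_k\in\MS(F)$.
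\item (Microlocal Morse lemma, \cite[Corollary~5.4.19]{KS}.) If a function $z$ is proper and bounded below on $\Supp G$, and $dz$ never lies in $\MS(G)$, then $\Gamma(P,G)=0$.
\end{itemize}

Every closed subanalytic set is the zero set of a tame function $\varphi\ge0$ (\cite{DM}). If $\varphi$ is tame and $A$ is a Lagrangian, then on a compact set $\varphi$ takes only finitely many values at the points where $d\varphi$ or $-d\varphi$ lies in $A$. This follows from Sard's theorem, applied to a subanalytic stratification whose conormal bundles contain $A$.

\subsection{Wrapped constructible sheaves}

A \emph{B-field} $\beta$ on $Y$ is a $\bC^\times$-gerbe. It is given by an open cover, rank one local systems $L_{ij}$ on the overlaps, and associative isomorphisms $L_{ij}\otimes L_{jk}\simeq L_{ik}$. A $\beta$-twisted sheaf is a family of sheaves $G_i$ with compatible isomorphisms $G_j\simeq G_i\otimes L_{ij}$. Microsupport is local, so $\lSh_\Lambda(Y,\beta)$ is defined. Its subcategory of compact objects is $\wSh_\Lambda(Y,\beta)$.

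\begin{proposition}[{\cite[\S3]{Nad}, \cite[\S4]{GPS2}}]\label{prop:stop}
Let $\Lambda'\subset\Lambda\subset T^*Y$ be Lagrangians. Coefficients may be in $\bQ$ or $\bC$.
\begin{enumerate}
\item $\lSh_\Lambda(Y)$ is closed under limits and colimits. The microlocal stalk at a smooth Lagrangian point $\xi\in\Lambda$ preserves both, so it is corepresented by a compact object $F_\xi$, the \emph{microlocal skyscraper}. The vanishing of $\hom(F_\xi,G)$ depends only on $G$ and on the connected component of $\xi$ in the smooth locus.
\item $\lSh_{\Lambda'}(Y)$ is the right orthogonal of the $F_\xi$ with $\xi\in\Lambda\setminus\Lambda'$.
\item If $Y$ is compact, there is a subanalytic Whitney triangulation $\cS$ with $\Lambda\subset\Lambda_\cS:=\bigcup_{\sigma\in\cS}T^*_\sigma Y$. The assignment $G\mapsto(\sigma\mapsto\Gamma(\st(\sigma),G))$ identifies $\lSh_{\Lambda_\cS}(Y)$ with the derived category of representations of the face poset $\cS$.
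\end{enumerate}
\end{proposition}

The assertions about microsupports and microlocal stalks in (i) and (ii) are local on $Y$, so they also hold with a B-field.

We recall Neeman's localization theorem (\cite{Nee1}). Let $\cC$ be compactly generated, and let $\cB$ be a thick subcategory of the category $\cC^c$ of compact objects. Then $\cB=\cC^c\cap{}^\perp(\cB^\perp)$, and the left adjoint of $\cB^\perp\subset\cC$ identifies the split closure of $\cC^c/\cB$ with $(\cB^\perp)^c$. For every $E\in(\cB^\perp)^c$, the object $E\oplus E[1]$ is the image of an object of $\cC^c$.

Two consequences will be used. First, in Definition~\ref{def:main} we have $\cB=\cB(\Lambda,\Lambda')$ if and only if $\lSh_{\Lambda'}(Y,\beta)$ corresponds to $\cB^\perp$. Second, in the situation of (iii), for each $E\in\wSh_\Lambda(Y)$ there is a bounded complex $\widetilde E$ of finitely generated projective representations of $\cS$ with
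\begin{equation}\label{eq:lift}
\hom(\widetilde E,G)\simeq\hom(E\oplus E[1],G)\qquad(G\in\lSh_\Lambda(Y)).
\end{equation}
The indecomposable projectives are the constant sheaves $P_\sigma$ on the open stars $\st(\sigma)$.

\subsection{Preliminaries on the CCC}

\begin{theorem}[\cite{Kuw}]\label{thm:ccc}
For every fan there is an equivalence $\kappa_\Sigma\colon\Ind\Coh X_\Sigma\simeq\lSh_\Ls(T^n)$.
\end{theorem}

For smooth $\Sigma$ we have $\Ind\Coh X_\Sigma=\QCoh X_\Sigma$, and $\kappa_\Sigma$ is the functor of \cite{FLTZ, Tr}; see also \cite[\S2.3]{IK}. It sends the direct image of $\cO_{U_\sigma}$ to $\Theta(\sigma):=p_!\bC_{\Int\sigma^\vee}[n]$. It sends the morphism given by a monomial $\chi^m$ to the morphism $\Theta(\sigma)\to\Theta(\tau)$ induced by $m+\Int\sigma^\vee\subset\Int\tau^\vee$. It is extended by \v Cech resolutions and colimits. In the smooth case it has the following properties.
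\begin{itemize}
\item[(K1)] For a subfan with open immersion $j\colon X_{\Sigma'}\to X_\Sigma$, we have $\kappa_{\Sigma'}\simeq\kappa_\Sigma\circ j_*$.
\item[(K2)] $\kappa_\Sigma$ takes the tensor product to the convolution product $*$ on $T^n$.
\item[(K3)] If $X_\Sigma$ is projective and $\cL$ is ample with moment polytope $-\Delta$, then $\kappa_\Sigma(\cL^{-d})\simeq p_!\bC_{d\Delta}$ for $d\ge1$. Here $\Delta$ is closed.
\item[(K4)] The action of $\mathrm{Hom}(M,\bC^\times)$ on $X_\Sigma$ corresponds to tensoring with rank one local systems on $T^n$.
\end{itemize}
For (K1)--(K3), see \cite{FLTZ, Tr}. For (K4), trivialize the local system with monodromy $a$ on $M_\bR$. Tensoring with it then fixes each $\Theta(\sigma)$ and multiplies $\chi^m$ by $a(m)^{\pm1}$.

\begin{lemma}\label{lem:Q}
Let $\Sigma$ be smooth. An object $\cE\in\Coh X_\Sigma$ is defined over $\bQ$ if and only if $\kappa_\Sigma(\cE)\simeq E\otimes_\bQ\bC$ for some $E\in\lSh_\Ls(T^n;\bQ)$. Such an $E$ is compact.
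\end{lemma}
\begin{proof}
The formulas above define a colimit preserving functor $\kappa_\bQ$ over $\bQ$ whose complexification is $\kappa_\Sigma$. The functor $\hom(E,-)$ is a retract of $\hom(E_\bC,(-)_\bC)$, so $E$ is compact if $E_\bC$ is. For compact $E$ we have $\hom(E,G)_\bC\simeq\hom(E_\bC,G_\bC)$. Hence $\kappa_\bQ$ preserves compact objects and is fully faithful on them. If $G$ is right orthogonal to their images, then $G_\bC=0$ by Theorem~\ref{thm:ccc}, so $G=0$. Thus $\kappa_\bQ$ is an equivalence.
\end{proof}

\subsection{Localization of $\Coh X$}\label{sec:coh}

For every closed subset $Z$ of a variety $X$, the category $\Coh_ZX$ is split-generated by one object. Indeed it is generated by direct images from $Z$, and $\Coh Z$ has a split-generator (\cite[Theorem~7.38]{Rou}). If $X$ is smooth and the pair $(X,Z)$ is defined over $\bQ$, one may take the complexification of a compact generator of the category of quasi-coherent complexes on $X_\bQ$ supported on $Z_\bQ$ (\cite[Theorem~6.8]{Rou}).

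We also use the classification of thick subcategories (\cite{Nee2, Tho}). Over a noetherian ring, two perfect complexes with the same support split-generate the same subcategory. On a variety, they generate the same thick tensor ideal.

\section{Main theorem}\label{sec:main}

We first develop a way to compute functors by microsupport conditions, and then apply it to $\hom(E,-)$. The proof of Theorem~\ref{thm:intro} is completed in Section~\ref{sec:proof}.

\subsection{Cylinders}\label{sec:cyl}

Let $(t;\tau)$ be the coordinates on $T^*\bR$.

\begin{definition}
Let $A,A'\subset T^*P$ be Lagrangians. A \emph{cylinder} from $A$ to $A'$ is a Lagrangian $\Lambda\subset T^*(P\times\bR)$ which equals $A\times0_\bR$ for $t\ll0$ and $A'\times0_\bR$ for $t\gg0$, and for which restriction to a slice $t\ll0$ is an equivalence $\lSh_\Lambda(P\times\bR)\simeq\lSh_A(P)$. Its inverse, followed by restriction to a slice $t\gg0$, is a functor $\lSh_A(P)\to\lSh_{A'}(P)$. We say that $\Lambda$ \emph{realizes} this functor.
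\end{definition}

Sheaves glue along open covers, so concatenating cylinders gives a cylinder realizing the composite functor. If all values of the functor have microsupport in a Lagrangian $A''\subset A'$, we may \emph{shrink the target}: deleting $(A'\setminus A'')\times0_\bR$ over $\{t>t_0\}$, with $t_0\gg0$, does not change the category.

\begin{lemma}\label{lem:line}
Let $A_\pm,C_\pm\subset T^*P$ be Lagrangians, possibly empty, and set
\begin{align*}
\Lambda:={}&(A_-\times\{t\le0,\tau=0\})\cup(A_+\times\{t\ge0,\tau=0\})\\
&\cup(C_-\times\{t=0,\tau\ge0\})\cup(C_+\times\{t=0,\tau\le0\}).
\end{align*}
Then $\lSh_\Lambda(P\times\bR)$ is the category of diagrams $F_-\leftarrow F_0\to F_+$ of sheaves on $P$ with $\MS(F_\pm)\subset A_\pm$ and $\MS(K_\pm)\subset C_\pm$, where $K_\pm:=\Fib(F_0\to F_\pm)$.
\end{lemma}
\begin{proof}
An object of $\lSh_\Lambda(P\times\bR)$ is pulled back from $P$ over each of $\{t<0\}$ and $\{t>0\}$. By recollement, sheaves $G$ with this property are the same as diagrams $F_-\leftarrow F_0\to F_+$ of slices. Over $\{\pm t>0\}$ we have $\MS(G)=\MS(F_\pm)\times0_\bR$.

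The sheaf $G$ is an iterated extension of
\[
F_+\boxtimes\bC_{(0,\infty)},\qquad K_-\boxtimes\bC_{\{0\}},\qquad F_-\boxtimes\bC_{(-\infty,0]}.
\]
The outer terms have microsupport in $\{\tau\le0\}$. Therefore
\[
\MS(G)\cap\{\tau>0\}=\MS(K_-)\times\{t=0,\tau>0\},
\]
and symmetrically for $\tau<0$ and $K_+$. The part of $\MS(G)$ in $\{t=\tau=0\}$ lies in $\MS(F_+)\cup\MS(K_-)\cup\MS(F_-)$. The lemma follows.
\end{proof}

Take $A_-=C_+=\emptyset$ and $A_+=C_-=A$, and apply the lemma at each end of each factor of a box. We obtain an equivalence
\begin{equation}\label{eq:box}
\lSh_A(P)\simeq\lSh_{A\times\MS(\bC_\square)}(P\times\bR^a),\qquad F\mapsto F\boxtimes\bC_\square,
\end{equation}
whose inverse is restriction to $P\times\{v\}$ for any $v\in\square$.

\begin{lemma}\label{lem:sod}
Let $A,C',C''\subset T^*P$ be Lagrangians with $\hom(\lSh_{C'}(P),\lSh_{C''}(P))=0$. Suppose that every $F\in\lSh_A(P)$ fits into a triangle $F'\to F\to F''$ with $\MS(F')\subset C'$ and $\MS(F'')\subset C''$. Then $F\mapsto F'$ is realized by a cylinder from $A$ to $C'$, and $F\mapsto F''$ by a cylinder from $A$ to $C''$.
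\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:line} with $(A_-,A_+,C_-,C_+)=(A,C'',\emptyset,C')$. We get the category of arrows $F\to F''$ with $F\in\lSh_A$, $F''\in\lSh_{C''}$ and fiber in $\lSh_{C'}$. Forgetting $F''$ is essentially surjective by assumption. It is fully faithful since $\hom(F'',G'')\simeq\hom(F,G'')$ for $G''\in\lSh_{C''}$. For $F'$, argue in the same way with $(A,C',C'',\emptyset)$.
\end{proof}

A tame function $h$, defined near the support of $A$, is \emph{non-characteristic} for $A$ if $dh\notin A$ at all points of $\{h=0\}$.

\begin{lemma}[Restriction]\label{lem:res}
Let $h$ be non-characteristic for $A$. Then $F\mapsto F_{\{h>0\}}$ and $F\mapsto F_{\{h\le0\}}$ are realized by cylinders. Their targets are $C':=A|_{\{h\ge0\}}\cup A^h$ and $C'':=A|_{\{h\le0\}}\cup A^h$ respectively, where
\[
A^h:=\{(x;\xi-c\,dh(x)):(x;\xi)\in A,\ h(x)=0,\ c\ge0\}.
\]
\end{lemma}
\begin{proof}
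By the estimate for non-characteristic tensor products, $C'$ and $C''$ are Lagrangians containing the microsupports of the two ends of $F_{\{h>0\}}\to F\to F_{\{h\le0\}}$. Let $G'\in\lSh_{C'}(P)$. It is supported in $\{h\ge0\}$, and $dh\notin C'$ on $\{h=0\}$. So $G'_x\simeq(\Gamma_{\{h\ge0\}}G')_x=0$ whenever $h(x)=0$. Hence $G'$ is an extension by zero from $\{h>0\}$, and has no morphisms to sheaves supported in $\{h\le0\}$. Now apply Lemma~\ref{lem:sod}.
\end{proof}

Next let $P=T\times\bR_z\times P_0$, where $T$ is $T^n$ or a point. The vector space $V:=\operatorname{Lie}(T)\times\bR_z$ acts on $P$ by translations, so we can convolve sheaves on $P$ with sheaves on $V$. For a convex polytope $\Delta\subset\operatorname{Lie}(T)$, set
\[
\gamma:=\{(u,z)\in V:z\ge0,\ u\in z\Delta\},\qquad\gamma^\circ:=\{\xi\in V^*:\xi|_\gamma\ge0\}.
\]
For Lagrangians $A\subset T^*P$ and $B\subset T^*V$, put
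\[
A*B:=\{(x+v;\xi):(x;\xi)\in A,\ (v;\xi|_V)\in B\}.
\]

\begin{lemma}[Cut-off]\label{lem:cut}
If $A$ has compact support, then $F\mapsto F*\bC_\gamma$ is realized by a cylinder from $A$ to $A*\MS(\bC_\gamma)$.
\end{lemma}
\begin{proof}
We use the triangle $F*\bC_\gamma\to F\to F*\bC_{\gamma\setminus0}[1]$ of \cite{Tam, GS}. The action map is proper on $\Supp(A)\times\gamma$. So $C':=A*\MS(\bC_\gamma)$ and $C'':=A*\MS(\bC_{\gamma\setminus0})$ are Lagrangians containing the microsupports of the two ends.

The covectors of $\MS(\bC_\gamma)$ lie in $\gamma^\circ$, and those over $v\in\gamma$ vanish on $v$. The morphism $\bC_\gamma\to\bC_{\{0\}}$ is a microlocal isomorphism on $\{0\}\times\Int\gamma^\circ$, by the Fourier--Sato transform (\cite[Lemma~3.7.10, Proposition~5.5.5]{KS}). Hence $\xi|_V\in\gamma^\circ$ on $C'$, and $\xi|_V\notin\Int\gamma^\circ$ on $C''$.

Let $G'\in\lSh_{C'}(P)$ and $G''\in\lSh_{C''}(P)$. The complement of $\Int\gamma^\circ$ is closed and stable under subtraction of elements of $\gamma^\circ$. Since $dz\in\Int\gamma^\circ$, we get $dz\notin\MS(\cHom(G',G''))$. This sheaf is supported in $\Supp(A)+\gamma$, where $z$ is proper and bounded below. The microlocal Morse lemma gives $\hom(G',G'')=0$, and Lemma~\ref{lem:sod} applies.
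\end{proof}

\begin{lemma}[Integration]\label{lem:int}
Let $q\colon P_0\times\bR\to P_0$ be the projection, and let $A\subset T^*(P_0\times\bR)$ be a Lagrangian with compact support. Set $A_0:=\{(x;\xi):(x,z;\xi,0)\in A\text{ for some }z\}$. For a compact interval $I$ far enough to the right, $F\mapsto q_!F\boxtimes\bC_I$ is realized by a cylinder from $A$ to $A_0\times\MS(\bC_I)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cut} with $T$ a point. For $z\gg0$, the sheaf $F*\bC_{[0,\infty)}$ is $q_!F\boxtimes\bC$ and the target Lagrangian is $A_0\times0_\bR$. If $I=[z_0,z_1]$, apply Lemma~\ref{lem:res} to $h=(z-z_0)(z-z_1)$ and keep $\{h\le0\}$.
\end{proof}

B-fields and torus bundles enter through one more operation. Suppose that the support of $A$ is a compact subset of an open set $O\subset P$. Let $L$ be a rank one local system on $O$, and $g$ an analytic automorphism of $O$. Glue
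\[
\big(P\times(-\infty,0)\big)\cup\big(O\times(-\infty,1)\big)\quad\text{and}\quad\big(O\times(0,\infty)\big)\cup\big(P\times(1,\infty)\big)
\]
along $O\times(0,1)$ by $g\times\mathrm{id}$, and use $L$ as the transition system of a B-field. The Lagrangians $A\times0_\bR$ and $g(A)\times0_\bR$ glue to a closed Lagrangian. Twisted sheaves microsupported in it are again equivalent to $\lSh_A(P)$, and passing from the left end to the right end is the functor $F\mapsto g_*(F\otimes L)$. We call this a \emph{junction}.

We will only use $g=\mathrm{id}$ and fiberwise translations of a trivial $T^n$-bundle. For $g=\mathrm{id}$, the glued manifold is an open subset of $P\times\bR$. For a fiberwise translation, with $P=T^n\times P_0$ and $O=T^n\times O_0$, it is a principal $T^n$-bundle over an open subset of $P_0\times\bR$. A \emph{twisted cylinder} is a concatenation of cylinders and junctions.

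\subsection{Rational objects and domains}

Let $\bB\subset\bR^a$ be the closed unit ball.

\begin{proposition}\label{prop:domain}
Let $Q$ be a compact manifold, $A\subset T^*Q$ a Lagrangian, and $E\in\wSh_A(Q;\bQ)$. There are $a\ge1$, $e\in\bZ$ and a tame function $h$ on $Q\times\bR^a$ with the following properties.
\begin{enumerate}
\item $h$ is non-characteristic for $A\times0_{\bR^a}$, and $\{h\le0\}\subset Q\times\Int\bB$.
\item Let $W:=(Q\times\bB)\cap\{h>0\}$, and let $q$ be the projection to $Q$. Then for all $F\in\lSh_A(Q;\bQ)$,
\[
\Gamma_c(W,q^{-1}F)\simeq\hom(E\oplus E[1],F)[e].
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\cS$ and $\widetilde E$ as in \eqref{eq:lift}. After a shift, $\widetilde E$ is built from $0$ by finitely many cones of morphisms out of objects $P_\sigma[i-1]$, where $d\le i\le 2d-1$ for some $d\ge2$.

\emph{Step 1.} We construct a finite simplicial complex $J$ with nonempty $(d-1)$-connected subcomplexes $J_\sigma$ $(\sigma\in\cS)$, such that $J_\sigma\subset J_\tau$ for $\sigma\le\tau$, and such that the diagram $\sigma\mapsto\widetilde C_*(J_\sigma;\bQ)$ of reduced chains is isomorphic to $\widetilde E$ in the derived category.

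Start with a point, and suppose that the construction is done for $\widetilde E'$. A morphism $P_\sigma[i-1]\to\widetilde E'$ is a class $z\in\widetilde H_{i-1}(J_\sigma;\bQ)$. As $i-1\le2d-2$, the rational Hurewicz theorem represents a nonzero multiple of $z$ by a simplicial map $S^{i-1}\to J_\sigma$. Attach a triangulated $i$-cell to $J$ along this map, and add it to all $J_\tau$ with $\tau\ge\sigma$. The new diagram of chains is the cone of a nonzero multiple of $z$, so it is isomorphic to $\Cone(z)$. Connectivity is preserved since $i\ge d$.

\emph{Step 2.} Embed $J$ as a polyhedron in $\Int\bB\subset\bR^a$ for some $a\ge1$. Let $O_\sigma$ be the open $\delta$-neighborhood of $J_\sigma$, with $\delta$ so small that each $O_\sigma$ deformation retracts to $J_\sigma$ and has closure in $\Int\bB$. Set
\[
O:=\bigcup_{\sigma\in\cS}\st(\sigma)\times O_\sigma\subset Q\times\bR^a.
\]
Its fiber over a point of the open simplex $\tau$ is $O_\tau$. So $q_!\bQ_O$ is $\cS$-constructible. The inclusions $\st(\sigma)\times O_\sigma\subset O$ and Poincar\'e duality identify $q_!\bQ_O[a]$ with the diagram $\sigma\mapsto\Gamma_c(O_\sigma,\bQ)[a]\simeq C_*(J_\sigma;\bQ)$. The trace map to $\bQ_Q$ is the augmentation. We obtain a triangle $\widetilde E\to q_!\bQ_O[a]\to\bQ_Q$. Since $q^!F\simeq q^{-1}F[a]$, it gives
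\begin{equation}\label{eq:fib}
\Fib\big(\Gamma(Q,F)\to\Gamma(O,q^{-1}F)\big)\simeq\hom(\widetilde E,F)[-1].
\end{equation}

\emph{Step 3.} Let $\varphi\ge0$ be a tame function whose zero set is the complement of $O$. Choose $\varepsilon>0$ such that $\pm d\varphi\notin A\times0_{\bR^a}$ on $\{0<\varphi<2\varepsilon\}$, and set $h:=\varepsilon-\varphi$. Then (i) holds. The map $\varphi\colon O\to(0,\infty)$ is proper, and the direct image of $q^{-1}F$ is constant on $(0,2\varepsilon)$. Hence $\Gamma(O,q^{-1}F)\simeq\Gamma(\{h\le0\},q^{-1}F)$. Since $\Gamma(Q\times\bB,q^{-1}F)\simeq\Gamma(Q,F)$, the left-hand side of \eqref{eq:fib} is $\Gamma_c(W,q^{-1}F)$. This proves (ii).
\end{proof}

\subsection{Complex coefficients}

The next lemma moves the irrational coefficients of an object into the monodromy of a local system. A sheaf over $\bC$ is also a sheaf over $\bQ$, with the same microsupport.

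\begin{lemma}\label{lem:coef}
Let $E\in\wSh_\Ls(T^n)$. There are $r\ge0$, a rank one local system $L$ on $T^r$, a Lagrangian $A\supset\Ls\times0_{T^r}$, and $E_1\in\wSh_A(T^n\times T^r;\bQ)$ such that for all $F\in\lSh_\Ls(T^n)$,
\[
\hom_\bQ(E_1,F\boxtimes L)=0\iff\hom(E,F)=0.
\]
If $E$ is the complexification of an object of $\wSh_\Ls(T^n;\bQ)$, one can take $r=0$.
\end{lemma}
\begin{proof}
The last assertion is the adjunction between extension and restriction of scalars. In general, take $\cS$ and $\widetilde E$ as in \eqref{eq:lift}. The matrix entries of the differential of $\widetilde E$ lie in a finitely generated $\bQ$-subalgebra $R\subset\bC$. So $\widetilde E=\widetilde E_R\otimes_R\bC$ for a bounded complex $\widetilde E_R$ of finitely generated projective representations of $\cS$ over $R$. After inverting finitely many nonzero elements, $R$ is smooth over $\bQ$ and is a quotient of $S:=\bQ[\bZ^r]$.

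Let $A:=\Lambda_\cS\times0_{T^r}$. Then $\lSh_A(T^n\times T^r;\bQ)$ is the derived category of representations of $\cS$ over $S$. Let $E_1$ be $\widetilde E_R$, viewed over $S$. It is compact because $S$ is regular. Let $L$ be the local system defined by $S\to R\subset\bC$. Then
\[
\hom_\bQ(E_1,F\boxtimes L)\simeq\hom(\widetilde E_R\otimes_R\cM,F),\qquad\cM:=R\otimes^{\mathbb L}_S\bC.
\]
Here $\cM$ is a nonzero bounded coherent complex over the regular ring $R\otimes_\bQ\bC$. It is supported at the closed point defined by $R\subset\bC$. By Section~\ref{sec:coh}, it split-generates the same subcategory as the residue field $\bC$ of this point. Therefore $\widetilde E_R\otimes_R\cM$ and $\widetilde E$ have the same right orthogonal, and \eqref{eq:lift} finishes the proof.
\end{proof}

\subsection{Proofs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
\emph{Necessity.} The smooth Lagrangian locus of $\Lambda\setminus\Lambda'$ is conic, subanalytic and lies over a compact set. So it has finitely many connected components. By Proposition~\ref{prop:stop}, $\lSh_{\Lambda'}(Y,\beta)$ is the right orthogonal of a finite direct sum of microlocal skyscrapers. By Neeman's theorem, this sum split-generates $\cB(\Lambda,\Lambda')$.

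Without a B-field, each $F_\xi$ is the complexification of the microlocal skyscraper over $\bQ$, since both corepresent the same functor. The same then holds for $\iota^{-1}F_\xi$. If $\Sigma$ is smooth, Lemma~\ref{lem:Q} shows that the generator is defined over $\bQ$.

\emph{Sufficiency.} Let $\cE$ split-generate $\cB$, and put $E:=\kappa_\Sigma(\cE)$. Choose $r,L,A,E_1$ by Lemma~\ref{lem:coef}. Then choose $a,h,W$ by Proposition~\ref{prop:domain}, applied to $E_1$ on $Q=T^n\times T^r$. For $F\in\lSh_\Ls(T^n)$, the complex $H(F):=\Gamma_c(W,q^{-1}(F\boxtimes L))$ satisfies
\begin{equation}\label{eq:test}
H(F)=0\iff\hom(E,F)=0.
\end{equation}

Since $S^1\times\bR\cong\bR^2\setminus\{0\}$, induction gives an analytic open embedding $T^k\times\bR\hookrightarrow\bR^{k+1}$ for every $k$. So we may fix analytic open embeddings
\[
T^r\times\bR^a\hookrightarrow\Int\square\subset\bR^{r+a},\qquad T^n\times\bR^{r+a}\hookrightarrow P:=\bR^m,\qquad m:=n+r+a.
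\]
The Lagrangian $\Ls\times\MS(\bC_\square)$ has compact support, and we view it in $T^*P$. By \eqref{eq:box}, its sheaves are the $F\boxtimes\bC_\square$ with $F\in\lSh_\Ls(T^n)$. Starting from it, concatenate the following.
\begin{enumerate}
\item Restrict to the closed set $Q\times\bB$, by Lemma~\ref{lem:res}. We use a defining function pulled back from $\bR^{r+a}$. It is non-characteristic because $T^r\times\bB$ has smooth boundary and lies in $\Int\square$.
\item Restrict to the open set $\{h>0\}$, by Lemma~\ref{lem:res}. Near $\{h=0\}$ the current Lagrangian is contained in $A\times0_{\bR^a}$, so $h$ is non-characteristic.
\item Insert the junction given by $O=Q\times\bR^a$, $g=\mathrm{id}$ and the pull-back of $L$. The sheaf is now $(q^{-1}(F\boxtimes L))_W$.
\item Apply Lemma~\ref{lem:int} to each of the $m$ coordinates of $P$ in turn.
\end{enumerate}
We obtain a twisted cylinder $(Y,\beta,\Lambda)$, with $Y$ open in $\bR^{m+1}$. It realizes
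\[
F\boxtimes\bC_\square\longmapsto H(F)\otimes\bC_{\square'}
\]
for a box $\square'\subset\bR^m$, and its target is $\MS(\bC_{\square'})$. Let $\iota$ be the inclusion of $T^n\times\{v\}\times\{t\}$, with $v\in\Int\square$ and $t\ll0$. By \eqref{eq:box} and the definition of a cylinder, these data form an extension of $\Ls$.

Choose a small open disk in the product of an open facet of $\square'$ with $\{t\gg0\}$. Let $\Lambda'$ be obtained from $\Lambda$ by deleting the nonzero covectors over this disk. The sheaf corresponding to $F$ has microsupport in $\Lambda'$ if and only if $H(F)=0$. By \eqref{eq:test}, $\lSh_{\Lambda'}(Y,\beta)$ corresponds to $\cB^\perp$. Hence $\cB(\Lambda,\Lambda')=\cB$.

If $\Sigma$ is smooth and $\cE$ is defined over $\bQ$, we can take $r=0$ by Lemmas~\ref{lem:Q} and \ref{lem:coef}. Then step (iii) is omitted, $Y=\bR^{m+1}$, and there is no B-field.
\end{proof}

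\begin{proof}[Proof of Corollary~\ref{cor:open}]
By Section~\ref{sec:coh}, Theorem~\ref{thm:intro} applies to $\Coh_ZX_\Sigma$. By Neeman's theorem, stop removal identifies $\wSh_{\Lambda'}(Y,\beta)$ with the split closure of $\Coh X_\Sigma/\Coh_ZX_\Sigma$. This quotient is $\Coh(X_\Sigma\setminus Z)$, which is already split closed. For smooth $\Sigma$, if $Z$ is defined over $\bQ$, then so is some generator. Conversely, $Z$ is the support of any generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(i)]
Every rank one local system on $T^n$ extends to $Y$. Tensoring with the extension preserves microsupports, so it preserves $\lSh_{\Lambda'}(Y,\beta)$. By (K4), the torus action preserves $(\Coh_ZX_\Sigma)^\perp$. Hence it preserves $\Coh_ZX_\Sigma$, and therefore $Z$. If $\dim Y=n$, then $\iota(T^n)$ is a connected component of $Y$, so the hypothesis holds.
\end{proof}

Conversely, by (K1) and Theorem~\ref{thm:ccc}, every torus invariant $Z$ is obtained with $Y=T^n$. This is the situation of \cite{IK}.

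\appendix
\section{Four extra dimensions suffice for open subsets}\label{sec:app}

Here we prove Theorem~\ref{thm:dim}(ii). We treat the equations of $Z$ one at a time, reusing the same extra coordinates.

Let $\Delta\subset M_\bR$ be a lattice polytope containing $0$. For $m\in\Delta\cap M$ we have $m+\Delta\subset2\Delta$, so restriction gives a morphism
\[
\rho_m\colon p_!\bC_{2\Delta}\to p_!\bC_{m+\Delta}=p_!\bC_\Delta.
\]
These morphisms form a basis of $H^0\hom(p_!\bC_{2\Delta},p_!\bC_\Delta)$. Indeed this space is the sum of the spaces $H^0\hom(\bC_{2\Delta},\bC_{m+\Delta})$ over $m\in M$, and such a summand is $\bC$ if $m+\Delta\subset2\Delta$ and zero otherwise.

\begin{proposition}\label{prop:cone}
Let $f=\sum_{j=1}^rc_j\rho_{m_j}$ with $r\ge1$ and $c_j\in\bC^\times$, and let $A\subset T^*T^n$ be a Lagrangian. There is a twisted cylinder for $P=T^n\times\bR^3$, from $A\times\MS(\bC_\square)$ to a Lagrangian $A_1\times\MS(\bC_{\square'})$, which realizes
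\[
F\boxtimes\bC_\square\longmapsto(F*\Cone(f))[-2]\boxtimes\bC_{\square'}.
\]
Its underlying manifold is a principal $T^n$-bundle over an open subset of $\bR^4$. Only its B-field depends on the $c_j$.
\end{proposition}

\begin{proof}
Splitting one term into two halves, we may assume that $r$ is even. We use coordinates $(b,z)=(s,y,z)$ on $\bR^3$, and rescale and translate them freely.

\emph{Step 1: a planar sheaf.} Let $w(y):=1-\varepsilon\prod_{j=1}^r(y-j)$, with $\varepsilon>0$ so small that $w>0$ on $[1,r]$. Then $\{w\ge0\}$ is a compact interval, and $w$ has simple zeros at its ends. Also $w>1$ exactly on $(1,2)\cup(3,4)\cup\dots\cup(r-1,r)$. Define a closed disk, an open disk and a sheaf on $\bR^2$ by
\[
D_-:=\{(s+1)^2\le w\},\qquad D_+:=\{(s-1)^2<w\},\qquad K:=\Fib(\bC_{D_+}\to\bC_{D_-}),
\]
where the morphism factors through $\bC_{\bR^2}$.

We may assume $\square=\square_0\times[-1,1]$, where the interior of the rectangle $\square_0$ contains the closures of $D_\pm$. Put $\chi_\pm:=c((s\mp1)^2-w)$, with $c>0$ so small that $|\chi_\pm|<1$ on $\square_0$. Then $d\chi_\pm\ne0$ on $\{\chi_\pm=0\}$. Use Lemma~\ref{lem:res} twice, to restrict to
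\[
\{1+z+\chi_->0\}\quad\text{and then to}\quad\{1-z-\chi_+>0\}.
\]
Within $\square$, the zero sets of these two functions lie in $\{z<0\}$ and $\{z>0\}$ respectively. Both functions are non-characteristic. Where $|z|<1$, this is because their differentials have nonzero $dz$-component. Where $|z|=1$, it is because $b\in\Int\square_0$ and $d\chi_\pm\neq0$.

The resulting subset of $\square$ has intervals as fibers over $\square_0$. The lower end is closed if and only if $b\notin D_-$, and the upper end is closed if and only if $b\in D_+$. So the direct image of its constant sheaf is
\[
\Fib(\bC_{\square_0\setminus D_-}\oplus\bC_{D_+}\to\bC_{\square_0})\simeq K.
\]
By Lemma~\ref{lem:int} we have realized $F\boxtimes\bC_\square\mapsto F\boxtimes K\boxtimes\bC_I$. We rescale $z$ so that $I=[0,\frac12]$, and shrink the target so that it lies over $T^n\times\Supp(K)\times I$.

Over $\{s\le0\}$ we have $K\simeq\bC_{D_-\setminus D_+}[-1]$, and over $\{s>0\}$ we have $K\simeq\bC_{D_+\setminus D_-}$. Here
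\begin{align*}
D_-\setminus D_+&=\{w\ge0,\ -1-\sqrt w\le s\le-|1-\sqrt w|\},\\
D_+\setminus D_-&=\{w>0,\ |1-\sqrt w|<s<1+\sqrt w\}.
\end{align*}
The second set is an open disk. For small $\delta>0$, the part of the first set in $\{s\le-\delta\}$ is compact and contractible. Its part in $\{-\delta\le s\le0\}$ is a disjoint union of closed curvilinear triangles $B_j\subset\{|y-j|<\frac12\}$ with vertices $(0,j)$, for $1\le j\le r$.

We claim that the connecting morphism
\begin{equation}\label{eq:sum}
\bC^r[-1]=\Gamma_c(\{s=0\},K)\longrightarrow\Gamma_c(\{s>0\},K)[1]=\bC[-1]
\end{equation}
has all its entries equal to $\pm1$. Let $\Omega:=D_+\cap D_-\cap\{s\ge0\}=\{w>1,\ 0\le s\le\sqrt w-1\}$. Up to sign, \eqref{eq:sum} is the composite of the boundary maps
\[
\textstyle\bigoplus_jH^0(\{(0,j)\})\to H^1_c(\Omega)\to H^2_c(D_+\setminus D_-).
\]
Each component of $\Omega$ is a closed disk with two of the points $(0,j)$ removed from its boundary, and each $(0,j)$ occurs once. So the first map sends each point to a generator for its component. The union of this component with $D_+\setminus D_-$ has no compactly supported cohomology, as one sees by projecting to the $y$-axis. So the second map sends this generator to a generator, and the claim follows.

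\emph{Step 2: the junction.} Let $O_0$ be the complement in $\bR^2$ of the slits $[-\delta,0]\times\{j+\frac12\}$, for $1\le j<r$. It contains $\Supp K$. The slits cut the strip $\{-\delta\le s\le0\}$ into $r$ bands, and the $j$-th band contains $B_j$. Choose a nondecreasing tame function $\theta(s)$ which is $0$ for $s\le-\delta$ and $1$ for $s\ge0$. Define $\phi\colon O_0\to T^n$ to be $p(\theta(s)m_j)$ on the $j$-th band and $0$ outside the strip. Let $L$ be the rank one local system on $O_0$ which is trivialized on both sides of the strip and has parallel transport $\ell_j\in\bC^\times$ across the $j$-th band. The $\ell_j$ will be chosen below.

We tensor with $L$ and apply the fiberwise translation by $\phi$. As $\phi$ is only tame, we do this in two stages. Write $\phi=\phi_0+p\circ\psi$, where $\phi_0$ is analytic and $\psi\colon O_0\to M_\bR$ is tame. One can take for $\phi_0$ a combination of angle functions around points of the slits, with coefficients in $M$. First use the junction given by $L$ and $\phi_0$. Then use the cylinder obtained from a product cylinder by the diffeomorphism $x\mapsto x+\theta(t)\psi(b)$, which realizes translation by $\psi$.

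\emph{Step 3: polytopes.} Apply Lemma~\ref{lem:cut} with $T=T^n$ and the cone $\gamma$ over $\Delta$. Put $\lambda(b):=2-\theta(s)$, and restrict to $\{z\le\lambda(b)\}$ by Lemma~\ref{lem:res}. The function $z-\lambda$ is non-characteristic. Indeed, over $\{z\ge1\}$ every covector of the current Lagrangian vanishes on some nonzero vector of $\gamma$, whereas $d(z-\lambda)$ is positive on $\gamma\setminus0$. The support is now compact again, and we integrate over $z$, $y$ and $s$ by Lemma~\ref{lem:int}.

For fixed $b$, the compact convex set
\[
\{(z',u,z''):z'\in I,\ (u,z'')\in\gamma,\ z'+z''\le\lambda(b)\}
\]
projects onto $\lambda(b)\Delta\subset M_\bR$ with convex fibers, because $0\in\Delta$. So the cut-off, the restriction and the integration over $z$ together convolve the fiber over $b$ with $p_!\bC_{\lambda(b)\Delta}$. Altogether we have realized $F\boxtimes\bC_\square\mapsto(F*\cK)\boxtimes\bC_{\square'}$, where
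\[
\cK:=\int_{O_0}\cP\otimes K\otimes L,\qquad\cP|_{T^n\times\{b\}}=p_!\bC_{\phi(b)+\lambda(b)\Delta}.
\]
Here $\cP$ is the sheaf on $T^n\times O_0$ defined by this family of polytopes, and $\int_B$ is the direct image with proper supports along $T^n\times B\to T^n$.

\emph{Step 4: computation of $\cK$.} We omit the integrand from the notation. Over $\{s\le-\delta\}$ the family $\cP$ is constant with value $p_!\bC_{2\Delta}$. Over $\{s\ge0\}$ it is constant with value $p_!\bC_\Delta$. Hence
\[
\int_{s\le-\delta}\simeq p_!\bC_{2\Delta}[-1],\qquad\int_{s=0}\simeq(p_!\bC_\Delta)^{\oplus r}[-1],\qquad\int_{s>0}\simeq p_!\bC_\Delta[-2].
\]
Over $B_j$ the polytopes are
\[
\Delta_j(s)=\theta(s)(m_j+\Delta)+(1-\theta(s))\,2\Delta.
\]
They decrease from $2\Delta$ to $m_j+\Delta$. So for $u\in M_\bR$, the set of $b\in B_j$ with $s>-\delta$ and $u\in\Delta_j(s)$ is empty or of the form $B_j\cap\{-\delta<s\le s_u\}$. Such a set has no compactly supported cohomology. Therefore $\int_{s\le0}\simeq\int_{s\le-\delta}\simeq p_!\bC_{2\Delta}[-1]$. Under this identification, the restriction to the vertex $(0,j)$ is $\ell_j\rho_{m_j}[-1]$.

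The connecting morphism of the triangle $\int_{s>0}\to\cK\to\int_{s\le0}$ factors through $\int_{s=0}$. By \eqref{eq:sum} it equals $\sum_j\pm\ell_j\rho_{m_j}[-1]$, with signs independent of $L$. Taking $\ell_j=\pm c_j$, we get $\cK\simeq\Cone(f)[-2]$. The $c_j$ were used only in the choice of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(ii)]
Since $X_\Sigma$ is smooth and quasi-projective, $\Sigma$ is a subfan of a smooth projective fan $\overline\Sigma$. Let $j\colon X_\Sigma\to X_{\overline\Sigma}$ be the inclusion. Choose an ample line bundle $\cL$ on $X_{\overline\Sigma}$ and nonzero sections $f_1,\dots,f_k$ of $\cL$ whose common zero set is $\overline Z$. Choose a linearization whose moment polytope $-\Delta$ contains $0$. By (K3), the functor $\kappa_{\overline\Sigma}$ takes each $f_i\colon\cL^{-2}\to\cL^{-1}$ to a nonzero linear combination of the $\rho_m$.

Starting from $\Ls\times\MS(\bC_\square)$, concatenate the twisted cylinders of Proposition~\ref{prop:cone} for $f_1,\dots,f_k$. The result $(Y,\beta,\Lambda)$ lives on a principal $T^n$-bundle over an open subset of $\bR^4$. By \eqref{eq:box} it is an extension of $\Ls$, with $\iota$ the inclusion of a fiber over $\Int\square\times\{t\ll0\}$. Put $\cE:=\Cone(f_1)\otimes\dots\otimes\Cone(f_k)$, a perfect complex with support $\overline Z$. By (K1) and (K2), the final slice of the sheaf corresponding to $\cF\in\QCoh X_\Sigma$ is
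\[
\kappa_{\overline\Sigma}(j_*\cF\otimes\cE)[-2k]\boxtimes\bC_{\square'}.
\]

Let $\Lambda'$ be obtained from $\Lambda$ by deleting all covectors over the product of $T^n$ with a small open ball in $\Int\square'\times\{t\gg0\}$. Then $\lSh_{\Lambda'}(Y,\beta)$ corresponds to the objects $\cF$ with $\cF\otimes j^*\cE=0$. This condition says that $\cF$ is right orthogonal to the thick tensor ideal generated by $j^*\cE^\vee$. By Section~\ref{sec:coh}, this ideal is $\Coh_ZX_\Sigma$. Hence $\cB(\Lambda,\Lambda')=\Coh_ZX_\Sigma$.
\end{proof}

\end{document}
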